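\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\Snake}{\mathcal S}
\newcommand{\kk}{\mathbf k}
\newcommand{\pS}{\mathbf p}
\newcommand{\rS}{\mathbf r}
\newcommand{\sS}{\mathbf s}
\newcommand{\PS}{\overline{\mathbf p}}
\newcommand{\RS}{\overline{\mathbf r}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmu}{\widetilde\mu}

\begin{document}
\title[Branching capacity: a short proof]{On the visiting probability of critical branching random walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

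\begin{abstract}
Zhu expressed through branching capacity the asymptotic probability that a critical branching random walk in $\Z^d$, $d\geq5$, visits a distant finite set, and found the limit laws of the first and last visiting points. We derive this theorem from one exact identity and dominated convergence. The only estimate we quote is the asymptotic formula for the Green function of ordinary random walk. The same proof works under weaker moment assumptions.
\end{abstract}

\maketitle

\section{Introduction}
Let $S_x$ be a transient random walk on $\Z^d$ started at $x$, with Green function $g$, and let $K$ be a finite set. Splitting the walk at its last visit to $K$ gives
$$
P(S_x\text{ visits }K)=\sum_{a\in K}g(x,a)\,P(S_a\text{ never returns to }K).
$$
The behavior of the left side as $x\to\infty$ can therefore be read off from that of $g$, and the constant that appears is the capacity of $K$ (see \cite[Section 6.5]{LL10}). Zhu \cite{Z16} established the corresponding asymptotics for critical branching random walk, where this formula is not available. Our aim is to reach his theorem almost as directly as the classical one.

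Except in Section 7, the hypotheses are those of \cite{Z16}: $d\geq5$, and
\begin{itemize}
\item the offspring law $\mu$ on $\N=\{0,1,\dots\}$ has mean one and variance $\sigma^2\in(0,\infty)$;
\item the jump law $\theta$ is centered, its support generates the group $\Z^d$, and $\theta(\{x:|x|>t\})\leq Ct^{-d}$ for all $t\geq1$.
\end{itemize}
No symmetry of $\theta$ is required. With $Q$ the covariance matrix of $\theta$, put
$$
\|x\|=\sqrt{x\cdot Q^{-1}x/d},\qquad
a_d=\frac{\Gamma((d-2)/2)}{2d^{(d-2)/2}\pi^{d/2}\sqrt{\det Q}}.
$$
Let $\Snake_x$ be the branching random walk issued from one particle at $x$. When it visits $K$, let $\tau_K$ and $\xi_K$ be the first and the last vertex, in depth-first order, with position in $K$. The limits below involve two escape probabilities $\Es_K$ and $\Esc_K$, whose definitions are recalled in Section 3.

\begin{theorem}[{Zhu \cite[Theorem 1.1]{Z16}}]\label{main}
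Let $K\subset\Z^d$ be finite and nonempty. Then
\begin{equation}\label{m0}
\BCap(K):=\sum_{a\in K}\Es_K(a)=\sum_{a\in K}\Esc_K(a)>0,
\end{equation}
and for every $a\in K$, as $x\to\infty$,
\begin{align}
\|x\|^{d-2}P(\Snake_x\text{ visits }K)&\longrightarrow a_d\BCap(K),\label{m1}\\
P(\Snake_x(\tau_K)=a\mid\Snake_x\text{ visits }K)&\longrightarrow\Es_K(a)/\BCap(K),\label{m2}\\
P(\Snake_x(\xi_K)=a\mid\Snake_x\text{ visits }K)&\longrightarrow\Esc_K(a)/\BCap(K).\label{m3}
\end{align}
\end{theorem}

Three comments are in order. The first concerns the method. Following Zhu, we write $P(\Snake_x(\tau_K)=a)$ as the Green function of a killed random walk. We run this walk, $X$, backwards from $a$, so that its killing time $T$ satisfies $P_a(T=\infty)=\Es_K(a)$. The Markov property at $T$ gives
\begin{equation}\label{idea}
P(\Snake_x(\tau_K)=a)=g(x,a)-E_a\big[g(x,X_T);\,T<\infty\big].
\end{equation}
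The point of \eqref{idea} is that the law of $X_T$ does not depend on $x$. After multiplication by $\|x\|^{d-2}$, the right side tends to $a_d(1-P_a(T<\infty))$, which is the required limit. One only has to check that the values of $X_T$ near $x$ are negligible, and a first moment bound does this.

The proof in \cite[Sections 6 and 7]{Z16} proceeds differently. It shows that the killed and the free Green functions are equivalent when both arguments are large, and then cuts paths at a sphere of intermediate radius. It uses a local limit estimate for the length of paths, hitting probabilities of balls, and an overshoot lemma for long jumps. None of these steps or tools is needed here.

Second, the limit \eqref{m1} by itself implies the following result, which is obtained in \cite[Section 9]{Z16} by constructing a limit law for all the entering points.

\begin{theorem}[{Zhu \cite[Theorem 1.2]{Z16}}]\label{trace}
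The conditional law of the set of points of $K$ visited by $\Snake_x$, given that this set is nonempty, has a limit as $x\to\infty$.
\end{theorem}

Third, the proof uses less than we have assumed.

\begin{theorem}\label{weak}
Let $d\geq5$. Theorems \ref{main} and \ref{trace} hold whenever $\mu\neq\delta_1$ has mean one and a finite moment of order $d/(d-2)$, and $\theta$ is centered, has support generating $\Z^d$, and has a finite moment of order $d-2$.
\end{theorem}

We now turn to related work. The closest in purpose is that of Aurillard \cite{A26}, who extends Zhu's theorem to offspring laws attracted to an $\alpha$-stable law, for jumps with a moment of order $d-1$. According to the account in its introduction, on which we rely, that paper keeps the step of comparing the killed Green function with $g$ and carries it out more directly. Theorem \ref{weak} applies to such offspring laws when $d>2\alpha/(\alpha-1)$. Bai, Delmas and Hu \cite{BDH24} prove, for symmetric $\theta$, a rate in \eqref{m1} that is uniform in $K$; we do not treat rates or uniformity. Chen and Lin \cite{CL25} prove conditional convergence of the occupation time of $K$, and Asselah, Schapira and Sousi \cite{ASS23} develop the potential theory of branching capacity.

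The ingredients of our argument have precedents. Proposition \ref{key} is due to Zhu \cite[Section 5]{Z16}, and we include a short proof. Identity \eqref{idea} is an instance of the standard resolvent identity; related decompositions serve in \cite[Section 8]{Z16} to study infinite trees, after the main theorem has been proved. Taking the limit of a Green potential by dominated convergence, away from its singularity, is how Brownian snake capacity is obtained in \cite[Theorem 1.2]{BDH24}. Our proof of positivity uses a product along the spine, like the transience criterion of Le Gall and Lin \cite{LGL16}. What we contribute is the observation that \eqref{idea}, applied at the point $a$ itself, yields the whole theorem.

\section{Preliminaries}
The set $K$ is fixed. The letter $C$ denotes finite constants that may depend on $d,\mu,\theta$ and $K$.

\subsection{Trees and snakes.}
In a branching random walk, or \textbf{snake}, each particle independently has a $\mu$-distributed number of ordered children. Each child is displaced from its parent by an independent jump of law $\theta$. The family tree is almost surely finite. In depth-first order a vertex comes before its descendants, and the subtrees of its children are listed one after another. Let
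$$
\tmu(l)=\sum_{j>l}\mu(j),\qquad l\in\N,
$$
be the probability of having more than $l$ children. This is a probability law, with mean $\sigma^2/2$. An \textbf{adjoint snake} is defined like a snake, except that the root has a $\tmu$-distributed number of children.

Under $P_a$, let $X=(X_n)_{n\geq0}$ be the random walk from $a$ with the reversed jump law $z\mapsto\theta(-z)$. Given $X$, root an independent adjoint snake, the $n$-th \textbf{bush}, at each $X_n$. The result is the \textbf{reversed infinite snake} from $a$, and the roots of the bushes form its \textbf{spine}. If the $0$-th bush is an ordinary snake instead, the result is the \textbf{invariant snake} from $a$.

\subsection{Random walk with killing.}
Let $\kk:\Z^d\to[0,1]$. Given $X$, mark each time $n\geq1$ independently with probability $\kk(X_n)$. Let $T_\kk$ be the first marked time, or $\infty$ if there is none. Then
\begin{equation}\label{survive}
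P_a(T_\kk=\infty)=E_a\prod_{n\geq1}\big(1-\kk(X_n)\big).
\end{equation}
Define
$$
w_n(x)=P_a(X_n=x,\ T_\kk>n),\qquad G_\kk(x,a)=\sum_{n\geq0}w_n(x).
$$
Conditioning on $X_n=z$ shows that the functions $w_n$ are determined by
\begin{equation}\label{rec}
w_0(x)=\one_{\{x=a\}},\qquad
w_{n+1}(x)=\big(1-\kk(x)\big)\sum_z\theta(z-x)\,w_n(z).
\end{equation}

\subsection{The Green function.}
For the random walk $S_x$ with jump law $\theta$, set
$$
g(x,y)=\sum_{n\geq0}P(S_x(n)=y)=\sum_{n\geq0}P_y(X_n=x),\qquad g(x,K)=\sum_{y\in K}g(x,y).
$$
We use the following theorem of Uchiyama \cite[Theorem 2]{U98}, which is also an input of \cite{Z16}. If $d\geq5$ and $\theta$ is centered, has support generating $\Z^d$, and has a finite moment of order $d-2$, then
\begin{equation}\label{green}
g(0,x)\sim a_d\|x\|^{2-d}\qquad\text{as }x\to\infty.
\end{equation}
Our tail assumption gives $\theta$ all moments of order less than $d$, so \eqref{green} applies. Since $g(x,y)=g(0,y-x)$ is finite, it follows that $\|x\|^{d-2}g(x,y)\to a_d$ for each fixed $y$, and that for all $x,y$ and all $t\geq1$,
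\begin{equation}\label{gbound}
g(x,y)\leq C(1+\|x-y\|)^{2-d},\qquad\sum_{y:\|y-x\|\leq t}g(x,y)\leq Ct^2.
\end{equation}

\section{Escape probabilities and branching capacity.}
Let $\pS(x)$ and $\rS(x)$ be the probabilities that a snake and an adjoint snake from $x$ have a vertex in $K$. Let $\PS(x)$ and $\RS(x)$ be the same probabilities when the root is disregarded. The subtree of a given child of a particle at $x$ visits $K$ with probability $\sS(x)=\sum_z\theta(z-x)\pS(z)$. Hence
\begin{equation}\label{r}
1-\RS(x)=\sum_{l\geq0}\tmu(l)\big(1-\sS(x)\big)^l,\qquad
1-\rS(x)=\one_{\{x\notin K\}}\big(1-\RS(x)\big).
\end{equation}
Because $\mu$ has mean one, a snake from $z$ has on average $g(z,K)$ vertices in $K$. Thus $\pS(z)\leq g(z,K)$, and
\begin{equation}\label{s}
\sS(x)\leq\sum_z\theta(z-x)g(z,K)\leq g(x,K)\leq C(1+\|x\|)^{2-d}.
\end{equation}
By \eqref{r} and $1-(1-s)^l\leq ls$, we have $\RS(x)\leq\frac{\sigma^2}{2}\sS(x)\leq C(1+\|x\|)^{2-d}$. As $d\geq5$, this implies
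\begin{equation}\label{small}
\RS(x)=o(\|x\|^{-2}),\qquad\sum_yg(y,a)\RS(y)<\infty\quad\text{for }a\in K.
\end{equation}
For the second claim, note that the summand is at most $C(1+\|y\|)^{4-2d}$ and $2d-4>d$. The finite variance of $\mu$ will not be used again.

\begin{definition}[{\cite[Definition 3.1]{Z16}}]
For $a\in K$, $\Es_K(a)$ is the probability that, in the reversed infinite snake from $a$, all bushes of index $n\geq1$ avoid $K$, their roots included. $\Esc_K(a)$ is the probability that, in the invariant snake from $a$, all vertices off the spine avoid $K$.
\end{definition}

The bushes are independent given $X$, so \eqref{survive} shows that
\begin{equation}\label{escape}
\Es_K(a)=P_a(T_{\rS}=\infty),\qquad
\Esc_K(a)=\big(1-\PS(a)\big)P_a(T_{\RS}=\infty).
\end{equation}

\begin{lemma}\label{positive}
$\Esc_K(a)>0$ for every $a\in K$.
\end{lemma}
\begin{proof}
Since $\mu$ has mean one and is not $\delta_1$, we have $0<\mu(0)<1$. The root may be childless, so $1-\PS(a)\geq\mu(0)>0$ and $1-\RS(y)\geq\tmu(0)=1-\mu(0)>0$ for all $y$. Moreover $E_a\sum_{n\geq1}\RS(X_n)\leq\sum_yg(y,a)\RS(y)$ is finite by \eqref{small}. Therefore $\prod_{n\geq1}(1-\RS(X_n))>0$ almost surely, and the claim follows from \eqref{survive} and \eqref{escape}.
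\end{proof}

\section{Visiting probabilities as killed Green functions.}
Events that mention $\tau_K$ or $\xi_K$ are understood to include the event that $K$ is visited.

\begin{prop}\label{key}
For $x\in\Z^d$ and $a\in K$,
$$
P(\Snake_x(\tau_K)=a)=G_{\rS}(x,a),\qquad
P(\Snake_x(\xi_K)=a)=\big(1-\PS(a)\big)G_{\RS}(x,a).
$$
\end{prop}
\begin{proof}
Let $u_n(x)$ be the probability that $\tau_K$ belongs to generation $n$ and has position $a$. Then $u_0(x)=\one_{\{x=a\}}$. The event defining $u_{n+1}(x)$ occurs if and only if $x\notin K$ and, for a necessarily unique $l\geq0$,
\begin{itemize}
\item the root has more than $l$ children;
\item the subtrees of the first $l$ children avoid $K$;
\item the subtree of the next child first visits $K$ at $a$, in its own generation $n$.
\end{itemize}
By independence and \eqref{r},
\begin{align*}
u_{n+1}(x)&=\one_{\{x\notin K\}}\sum_{l\geq0}\tmu(l)\big(1-\sS(x)\big)^l\sum_z\theta(z-x)u_n(z)\\
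&=\big(1-\rS(x)\big)\sum_z\theta(z-x)u_n(z).
\end{align*}
This is \eqref{rec} with $\kk=\rS$. Summing over $n$ proves the first formula.

Define $v_n(x)$ in the same way for $\xi_K$. The root is the last vertex in $K$ exactly when it lies in $K$ and no other vertex does, so $v_0(x)=(1-\PS(a))\one_{\{x=a\}}$. For $v_{n+1}$ we use the decomposition above, counting the children from the last one and replacing first visits by last visits. The condition $x\notin K$ disappears, because the root precedes all other vertices. Hence $v_{n+1}(x)=(1-\RS(x))\sum_z\theta(z-x)v_n(z)$. So $v_n=(1-\PS(a))w_n$ with $\kk=\RS$, and we sum over $n$ again.
\end{proof}

\section{Asymptotics of the killed Green function.}

\begin{lemma}\label{limit}
Let $\kk:\Z^d\to[0,1]$ satisfy $\kk(y)=o(\|y\|^{-2})$ as $y\to\infty$. Then for every $a\in K$,
$$
\lim_{x\to\infty}\|x\|^{d-2}G_\kk(x,a)=a_d\,P_a(T_\kk=\infty).
$$
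\end{lemma}
\begin{proof}
Write $T=T_\kk$ and $\nu(y)=P_a(T<\infty,\ X_T=y)$. The walk $X$ visits $x$ on average $g(x,a)$ times. The visits at times $n<T$ contribute $G_\kk(x,a)$. Counting those at times $n\geq T$ by the Markov property at $T$, we get
\begin{equation}\label{identity}
G_\kk(x,a)=g(x,a)-\sum_y\nu(y)g(x,y).
\end{equation}
Let $D_x=\{y:\|y-x\|\leq\|x\|/2\}$. For $y\notin D_x$, \eqref{gbound} gives $\|x\|^{d-2}g(x,y)\leq C$. Each fixed $y$ lies outside $D_x$ for large $x$, and $\|x\|^{d-2}g(x,y)\to a_d$. Since $\nu$ is a finite measure, dominated convergence yields
$$
\|x\|^{d-2}\sum_{y\notin D_x}\nu(y)g(x,y)\longrightarrow a_d\,P_a(T<\infty).
$$
Next, $\nu(y)$ is at most the expected number of marked times spent at $y$, so
$$
\nu(y)\leq g(y,a)\kk(y)=o(\|y\|^{-d}).
$$
On $D_x$ we have $\|y\|\geq\|x\|/2$. The second bound in \eqref{gbound} therefore gives
$$
\sum_{y\in D_x}\nu(y)g(x,y)\leq C\|x\|^2\max_{y\in D_x}\nu(y)=o(\|x\|^{2-d}).
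$$
Multiplying \eqref{identity} by $\|x\|^{d-2}$, we obtain the limit $a_d-a_dP_a(T<\infty)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{trace}.}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $\rS$ and $\RS$ agree outside $K$, so by \eqref{small} Lemma \ref{limit} applies to both. Together with Proposition \ref{key} and \eqref{escape}, it shows that for every $a\in K$,
\begin{equation}\label{two}
\begin{aligned}
\|x\|^{d-2}P(\Snake_x(\tau_K)=a)&\longrightarrow a_d\,\Es_K(a),\\
\|x\|^{d-2}P(\Snake_x(\xi_K)=a)&\longrightarrow a_d\,\Esc_K(a).
\end{aligned}
\end{equation}
Summed over $a\in K$, each left side equals $\|x\|^{d-2}P(\Snake_x\text{ visits }K)$. This proves \eqref{m1} and the equality of the two sums in \eqref{m0}. They are positive by Lemma \ref{positive}. Dividing \eqref{two} by \eqref{m1} gives \eqref{m2} and \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
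Let $R_x$ be the set of points of $K$ visited by $\Snake_x$, and put $\BCap(\emptyset)=0$. For $A\subseteq K$, applying \eqref{m1} to $K$ and to $K\setminus A$ gives
$$
P(R_x\subseteq A\mid R_x\neq\emptyset)
=1-\frac{P(\Snake_x\text{ visits }K\setminus A)}{P(\Snake_x\text{ visits }K)}
\longrightarrow1-\frac{\BCap(K\setminus A)}{\BCap(K)}.
$$
By inclusion--exclusion, $P(R_x=A\mid R_x\neq\emptyset)$ converges for each of the finitely many sets $A\subseteq K$.
\end{proof}

\section{Proof of Theorem \ref{weak}.}
The tail of $\theta$ entered only through \eqref{green}, which holds under the present assumptions. The variance of $\mu$ entered only through \eqref{small}. It is therefore enough to prove \eqref{small} again.

Let $\beta=2/(d-2)$ and let $L$ have law $\tmu$. Since $1+\beta=d/(d-2)$,
$$
E[L^\beta]=\sum_j\mu(j)\sum_{l<j}l^\beta\leq\sum_jj^{1+\beta}\mu(j)<\infty.
$$
Put $\phi_m=E[\min(1,2^{m(2-d)}L)]$ for $m\geq0$. By \eqref{r} and \eqref{s},
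\begin{equation}\label{shell}
\RS(y)\leq E\big[\min(1,L\,\sS(y))\big]\leq C\phi_m
\qquad\text{if }2^m\leq1+\|y\|<2^{m+1}.
\end{equation}
For $l\geq1$, split the series $\sum_{m\geq0}4^m\min(1,2^{m(2-d)}l)$ at $2^m=l^{1/(d-2)}$. Both parts are geometric, the second with ratio $2^{4-d}<1$, and each is at most $Cl^\beta$. Hence
$$
\sum_{m\geq0}4^m\phi_m\leq CE[L^\beta]<\infty.
$$
In particular $4^m\phi_m\to0$, which with \eqref{shell} gives $\RS(y)=o(\|y\|^{-2})$. By \eqref{gbound}, the sum of $g(y,a)$ over the shell in \eqref{shell} is at most $C4^m$. Thus $\sum_yg(y,a)\RS(y)\leq C\sum_m4^m\phi_m<\infty$, and \eqref{small} holds. \qed

\end{document}
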